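\documentclass[11pt]{article}
\usepackage[total={6in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{QUES}[THM]{Question}
\numberwithin{equation}{section}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Toughness, $2$-cuts and spanning trees of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{$f$-tree} is a tree in which every vertex $v$ has degree at most
$f(v)$. Let $c(G)$ be the number of components of $G$. Ellingham, Shan, Ye and
Zha proved that a connected $K_4$-minor-free graph $G$ has a spanning $f$-tree
if $c(G-S)\le\sum_{v\in S}(f(v)-1)$ for all nonempty $S\subseteq V(G)$. We
extend this to a theorem about all connected graphs, in which $S$ is allowed one
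extra component for each piece that it meets in a decomposition of $G$ along
cuts of size at most $2$. In particular, if $G$ has a tree decomposition of
width at most $h$ and adhesion at most $2$, then it suffices that
$$
c(G-S)\;\le\;\sum_{v\in S}(f(v)-2)+\Bigl\lceil\frac{|S|}{h-1}\Bigr\rceil
\quad\text{for all nonempty }S\subseteq V(G).
$$
The case $h=2$ is their theorem, and the coefficient of $|S|$ is also best
possible for $h=3$. Our result improves the theorems of Win and of Ellingham,
Nam and Voss for arbitrary graphs as well: the additive constant $2$ in their
condition can be raised to $3$ for all sets with at least three vertices.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite, without loops or multiple edges. We write
$d_G(v)$ for the degree of $v$, $c(G)$ for the number of components of $G$, and
$G[S]$ for the subgraph induced by $S$. A \emph{neighbor} of a subgraph $C$ is a
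vertex outside $C$ that is adjacent to a vertex of $C$. A graph $G$ is
\emph{$t$-tough} if $|S|\ge t\,c(G-S)$ whenever $c(G-S)\ge2$. Given
$f:V(G)\to\mZ$, a tree $T$ in $G$ is an \emph{$f$-tree} if $d_T(v)\le f(v)$ for
all $v\in V(T)$, and a \emph{$k$-tree} if this holds with $f$ the constant $k$.
The function $\delta_x$ is $1$ at the vertex $x$ and $0$ elsewhere.

Chv\'atal \cite{Ch} conjectured that sufficiently tough graphs are hamiltonian.
This remains open, and toughness $2$ is not enough \cite{BBV}. For spanning trees
of larger degree, toughness is known to suffice. The next result is due to Win
when $f$ is constant.

\begin{THM}[Win \cite{Win}; Ellingham, Nam and Voss \cite{ENV}]\label{ENV}
A connected graph $G$ has a spanning $f$-tree if $f\ge2$ and
$$c(G-S)\;\le\;\sum_{v\in S}(f(v)-2)+2\quad\text{for all }S\subseteq V(G).$$
\end{THM}

\noindent
Thus $\frac1{k-2}$-tough graphs have spanning $k$-trees. The natural necessary
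condition has $|S|+1$ in place of the final $2$, so there is a wide gap.
Hasanvand narrowed it for sets that induce disconnected subgraphs.

\begin{THM}[Hasanvand \cite{Ha}]\label{Ha}
A graph $G$ has a spanning $f$-tree containing any given matching if $f\ge1$ and
$$c(G-S)\;\le\;\sum_{v\in S}(f(v)-2)+1+c(G[S])\quad\text{for all }S\subseteq V(G).$$
\end{THM}

\noindent
For graphs of treewidth at most $2$, which are the $K_4$-minor-free graphs, the
gap has almost been closed.

\begin{THM}[Ellingham, Shan, Ye and Zha \cite{ESYZ}]\label{ESYZ}
A connected $K_4$-minor-free graph $G$ has a spanning $(f-\delta_z)$-tree, for
any $z\in V(G)$, if
$$c(G-S)\;\le\;\sum_{v\in S}(f(v)-2)+|S|\quad\text{for all nonempty }S\subseteq V(G).$$
\end{THM}

The authors of \cite{ESYZ} raise two problems: to weaken the condition of
Theorem~\ref{ENV} for general graphs, and to weaken it in terms of the treewidth
$h$. They show that Theorem~\ref{ESYZ} as stated fails for planar graphs.

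Our main result dispenses with the excluded minor. A \emph{$2$-layering} of $G$
is a partition of $V(G)$ into nonempty \emph{layers} $V_0,V_1,\dots,V_m$ such
that, for $1\le i\le m$, each component of $G[V_i\cup\dots\cup V_m]$ has at most
two neighbors in $V_0\cup\dots\cup V_{i-1}$. No restriction is placed on the
edges inside a layer. Every graph has a $2$-layering with one layer, and a
connected $K_4$-minor-free graph has one in which all layers are single
vertices. For $S\subseteq V(G)$ put
$$
\lambda(S)=\bigl|\{i\ge1: S\cap V_i\ne\emptyset\}\bigr|,\qquad
\rho(S)=\begin{cases}0&\text{if }S\cap V_0=\emptyset,\\
2&\text{if }1\le|S\cap V_0|\le2,\\ 3&\text{if }|S\cap V_0|\ge3.\end{cases}
$$

\begin{THM}\label{main}
Let $G$ be a connected graph with a $2$-layering, and let $f:V(G)\to\mZ$. If
\begin{equation}\label{LC}\tag{LC}
c(G-S)\;\le\;\sum_{v\in S}(f(v)-2)+\lambda(S)+\rho(S)
\quad\text{for all nonempty }S\subseteq V(G),
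\end{equation}
then $G$ has a spanning $f$-tree.
\end{THM}

We call \eqref{LC} the \emph{Layer Condition}. Taking a single layer gives an
improvement of Theorem~\ref{ENV} for every graph.

\begin{COR}\label{three}
Let $G$ be a connected graph and $f:V(G)\to\mZ$. Suppose that
$c(G-S)-\sum_{v\in S}(f(v)-2)$ is at most $2$ when $1\le|S|\le2$, and at most $3$
when $|S|\ge3$. Then $G$ has a spanning $f$-tree.
\end{COR}

The bound for $|S|=2$ cannot be raised. The \emph{net}, a triangle with a
pendant edge at each vertex, has no hamiltonian path. Yet deleting one vertex
from it leaves at most two components, and deleting any set leaves at most
three.

Small layers give a gain that is linear in $|S|$. A tree decomposition has
\emph{adhesion at most $2$} if adjacent bags share at most two vertices.

\begin{COR}\label{width}
Let $h\ge2$, and let $G$ be a connected graph having a tree decomposition of
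width at most $h$ and adhesion at most $2$. Let $z\in V(G)$ and $f:V(G)\to\mZ$. If
$$c(G-S)\;\le\;\sum_{v\in S}(f(v)-2)+\Bigl\lceil\frac{|S|}{h-1}\Bigr\rceil
\quad\text{for all nonempty }S\subseteq V(G),$$
then $G$ has a spanning $(f-\delta_z)$-tree. In particular, if $k\ge2$ and $G$ is
$\bigl(k-2+\frac1{h-1}\bigr)^{-1}$-tough, then $G$ has a spanning $k$-tree in
which $z$ has degree at most $k-1$.
\end{COR}

By Tutte's decomposition along $2$-cuts \cite{Tu}, this applies whenever no
$3$-connected minor of $G$ has more than $h+1$ vertices. For $h=2$ it is exactly
Theorem~\ref{ESYZ}. For $h=3$ it covers the graphs that do not have the wheel
with four spokes as a minor, and Section~\ref{remarks} shows that the coefficient
$\frac12$ is then optimal. Corollary~\ref{width} answers the treewidth question
of \cite{ESYZ} only for adhesion at most $2$. We do not obtain a linear gain for
all graphs of treewidth $h\ge3$.

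The proof rests on the exchange argument of Win \cite{Win} and of F\"urer and
Raghavachari \cite{FR}. From \cite{ESYZ} we take the idea of dividing $f$ between
the two sides of a $2$-cut and representing one side by vertices of degree $2$.
The main difficulty is that the side being replaced is now an arbitrary graph,
and we must save one component on it. Two techniques achieve this. First, we
build a forest without a given vertex and add that vertex last, using the fact
that each exchange step raises its degree by at most one. Second, we shrink an
obstruction by letting one of its components absorb the vertices around it.

\section{Structure of barriers}

The \emph{excess} of $S\subseteq V(G)$ is
$$\xi_{G,f}(S)=c(G-S)-\sum_{v\in S}(f(v)-2).$$
We omit subscripts that are clear from the context. An \emph{$f$-forest} of $G$ is
a \emph{spanning} forest $F$ with $d_F\le f$, and $v$ is \emph{full} in $F$ if
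$d_F(v)=f(v)$. A \emph{barrier} for $F$ is a set $X$ of full vertices such that
no edge of $G$ joins two components of $F-X$.

The first three results of this section are standard in substance
\cite{Win,FR,ENV,Ha}. We prove them because we need to control how degrees
change.

\begin{LEM}\label{count}
If $X$ is a set of full vertices of an $f$-forest $F$, then
$$c(F-X)-\sum_{v\in X}(f(v)-2)=c(F)+c(F[X]).$$
In particular, a barrier $X$ has $\xi(X)=c(F)+c(F[X])$.
\end{LEM}

\begin{proof}
Exactly $\sum_{v\in X}f(v)-|X|+c(F[X])$ edges of $F$ meet $X$. Deleting each of
them adds one component. Deleting the vertices of $X$ then removes $|X|$
components.
\end{proof}

An \emph{augmentation} of $F$ is an $f$-forest obtained by replacing two
components of $F$ by one tree on the union of their vertex sets, in such a way
that no degree rises by more than $1$.

Let $X\subseteq V(G)$, and let $v$ lie in a component $B$ of $F-X$. We call $v$
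\emph{$X$-free} if $B$ can be replaced by a tree of $G$ on $V(B)$ so that the
result is an $f$-forest in which $v$ is not full, the degree of $v$ has not
risen, and no degree has risen by more than $1$. A vertex outside $X$ that is not
full is $X$-free. An $X$-free vertex is $X'$-free for all $X'\subseteq X$. Whether
$v$ is $X$-free depends only on $B$ and on the degrees in $F$ of the vertices of
$B$.

\begin{LEM}\label{exchange}
Suppose an edge $xy$ of $G$ joins $X$-free vertices in different components of
$F-X$.

\noindent\textnormal{(a)} If $x$ and $y$ are in different components of $F$, then
$F$ has an augmentation.

\noindent\textnormal{(b)} If $F$ has an $xy$-path $Q$, then $Q$ meets $X$, and
every vertex of $X\cap V(Q)$ is $(X-V(Q))$-free.
\end{LEM}

\begin{proof}
Make the replacements for $x$ and for $y$, which involve disjoint sets of
vertices, and add $xy$. All degrees are at most $f$, and none has risen by more
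than $1$. This proves (a). In (b) the new graph has a unique cycle, and this
cycle contains every $v\in X\cap V(Q)$. Delete an edge of the cycle at $v$. Then
$v$ is not full, and all changes have taken place within the vertex set of the
component of $F-(X-V(Q))$ containing $Q$.
\end{proof}

A barrier $X$ is \emph{strong} if every vertex outside $X$ is $X$-free.

\begin{COR}\label{basic}
Let $F$ be an $f$-forest of $G$.

\noindent\textnormal{(a)} If $F$ has no augmentation, then it has a strong
barrier. This barrier is nonempty if $c(F)>c(G)$.

\noindent\textnormal{(b)} If $F$ has as few components as possible, then
$c(F)=c(G)$, or some nonempty set has excess at least $c(F)+1$.

\noindent\textnormal{(c)} Suppose $G$ is connected and $c(F)=q+1$. Let $R$ be a
set of vertices with $d_F(v)+q\le f(v)$ for all $v\in R$. If $\xi(S)\le2$ for all
nonempty $S\subseteq V(G)-R$, then $G$ has a spanning $f$-tree $T$ with
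$d_T\le d_F+q$.
\end{COR}

\begin{proof}
For (a), take a minimal set $X$ of full vertices such that all other vertices are
$X$-free. By Lemma~\ref{exchange} it is a barrier. An empty barrier forces
$c(F)=c(G)$. Part (b) follows from (a) and Lemma~\ref{count}. For (c), augment
$q$ times. Before each step no vertex of $R$ is full. So if a step were
impossible, (a) would give a nonempty barrier avoiding $R$, with excess at least
$3$.
\end{proof}

Our first technique, adding a vertex last, appears in its simplest form in the
next lemma.

\begin{LEM}\label{two}
Let $C$ be a connected graph with $\xi_{C,f}(U)\le1$ for all nonempty
$U\subseteq V(C)$, and let $x,y\in V(C)$. Suppose that $x\ne y$, or that $x=y$
and $c(C-x)\le f(x)-2$. Then $C$ has a spanning $(f-\delta_x-\delta_y)$-tree.
\end{LEM}

\begin{proof}
Sets of size one show that $f(v)\ge c(C-v)+1$ for all $v$. Put $f'=f-\delta_y$.
Then $f'\ge0$ and $\xi_{C,f'}\le2$, and in both cases $c(C-x)\le f'(x)-1$.

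Let $F$ be an $f'$-forest of $C-x$ with the least number $q$ of components. We
claim that $q\le f'(x)-1$. This is clear if $q=c(C-x)$. Otherwise
Corollary~\ref{basic}(b) gives a set $U$ with
$$q+1\le\xi_{C-x,f'}(U)=\xi_{C,f'}(U\cup\{x\})+f'(x)-2\le f'(x).$$
Add $x$ to $F$ as an isolated vertex, and apply Corollary~\ref{basic}(c) with
$R=\{x\}$. We obtain a spanning $f'$-tree in which $x$ has degree at most $q$.
\end{proof}

The second technique is the proof of the following proposition. A component of
$H-X$ is \emph{pendant} if it has exactly one neighbor in $X$.

\begin{PROP}\label{absorb}
Let $H$ be a graph with a spanning $f$-tree, and let
$\emptyset\ne N\subseteq V(H)$. Suppose that every vertex of $N$ is full in every
spanning $f$-tree of $H$, and that $\xi_H(S)\le2$ for all $S\supseteq N$. Then
some spanning $f$-tree $T$ of $H$ has a barrier $X\supseteq N$ such that $T[X]$
is connected and all components of $H-X$ are pendant.
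\end{PROP}

\begin{proof}
We begin with three facts.
\begin{enumerate}
\item[(F1)] For any spanning $f$-tree and any $X$, no vertex of $N$ is $X$-free.
\item[(F2)] If $X\supseteq N$ is a barrier for a spanning $f$-tree $T$, then
$\xi_H(X)=2$ and $T[X]$ is connected, by Lemma~\ref{count}. Hence exactly one
edge of $T$ joins each component of $H-X$ to $X$.
\item[(F3)] If $X\supseteq N$ and $\xi_H(X)=2$, then each component $C$ of $H-X$
has $\xi_C(U)\le1$ for all $U\subseteq V(C)$. This is because
$\xi_H(X\cup U)=\xi_H(X)-1+\xi_C(U)$.
\end{enumerate}

We use induction on $|V(H)|$. Suppose first that some spanning $f$-tree $T$ has a
barrier $X\supseteq N$ for which $H-X$ has a pendant component $C$, with neighbor
$w$. Let $H'=H-V(C)$ and $f'=f-\delta_w$. Then $T-V(C)$ is a spanning $f'$-tree
of $H'$. Every spanning $f'$-tree of $H'$ extends to a spanning $f$-tree of $H$
by adding the edges of $T$ that meet $C$. Also
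$\xi_{H',f'}(S)=\xi_{H,f}(S)$ for $S\subseteq V(H')$. So induction applies to
$H'$, $f'$ and $N$. Extend the tree that it gives, and keep its barrier. Then $C$
is either a new pendant component or part of the pendant component containing
$w$, and we are done. We may therefore assume that
\begin{equation}\label{nopendant}
\text{no barrier containing $N$, for any spanning $f$-tree, leaves a pendant component.}
\end{equation}

Consider triples $(T,X,C)$ with the following properties: $T$ is a spanning
$f$-tree, $X\supseteq N$, the components of $T-X$ and $H-X$ have the same vertex
sets, $C$ is a component of $H-X$, and every vertex outside $X\cup V(C)$ is
$X$-free. Such a triple is a \emph{configuration} if it has one of two types.
\begin{enumerate}
\item[(I)] All vertices of $X$ are full, and $C$ is not a single full vertex.
\item[(II)] Exactly one vertex of $X$ is not full, and exactly two edges of $T$
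join $C$ to $X$.
\end{enumerate}
Any spanning $f$-tree has a strong barrier $X$, and $X\supseteq N$ by (F1). If
$X=V(H)$ we are done. Otherwise any component of $H-X$ gives a configuration of
type (I). Choose a configuration $(T,X,C)$ with $|V(C)|$ as large as possible. We
will derive a contradiction.

\step{Claim.} \emph{We may choose this configuration to have type \textnormal{(II)}.}

\smallskip\noindent\textit{Proof of claim.}
Suppose it has type (I). Let $ew$ be the edge of $T$ with $e\in V(C)$ and
$w\in X$. By \eqref{nopendant} there are edges $xw$ and $yu$ of $H$ with
$x,y\in V(C)$ and $u\in X-\{w\}$. Choose them with $x\ne y$ if possible.

If this is not possible, then all edges from $C$ to $X$ are incident with $e$,
and $x=y=e$. In that case $c(C-e)\le f(e)-2$. For otherwise
$$f(e)\ge d_T(e)=1+c(T[V(C)]-e)\ge1+c(C-e)\ge f(e),$$
so $e$ is full and $X\cup\{e\}$ is a barrier. Since $C$ is not a single full
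vertex, $C-e$ has a component. This component is pendant, contrary to
\eqref{nopendant}.

Thus, by (F2), (F3) and Lemma~\ref{two}, $C$ has a spanning
$(f-\delta_x-\delta_y)$-tree. Substitute it for $T[V(C)]$, and replace $ew$ by
$xw$. Let $s$ be the neighbor of $u$ on the $uw$-path in $T[X]$. Add $yu$ and
delete $us$; this is a rotation in the sense of P\'osa \cite{Po}. The result is a
spanning $f$-tree in which $s$ is the only vertex of $X$ that is not full. The
other components of $T-X$, and the degrees of their vertices, are unchanged. So
we have a configuration of type (II) with the same $C$.\hfill$\blacksquare$

\smallskip
Let $s$ be the vertex of $X$ that is not full. Choose a minimal set
$X'\subseteq X-\{s\}$ such that every vertex outside $X'\cup V(C)$ is $X'$-free,
and $X-X'$ lies in a single component $B$ of $T-X'$. The set $X-\{s\}$ has both
properties, so $X'$ exists. All vertices of $X'$ are full, and $X'\supseteq N$ by
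(F1).

Every component of $T-X'$ other than $B$ is a component of $T-X$. Hence an edge
of $H$ that joins two components of $T-X'$ has an end in $B$. It also has an end
in $C$, since otherwise Lemma~\ref{exchange}(b) would give a smaller choice of
$X'$. We consider two cases.

\step{Case 1:} $V(C)\subseteq V(B)$.

All neighbors of $C$ lie in $X\subseteq X'\cup V(B)$. So no edge joins two
components of $T-X'$, and $X'$ is a barrier. As $B$ contains both $V(C)$ and $s$,
the triple $(T,X',H[V(B)])$ is a configuration of type (I) that contradicts the
choice of $C$.

\step{Case 2:} $V(C)\not\subseteq V(B)$.

Now $V(C)$ spans a component of $T-X'$, and two edges of $T$ join it to $X'$.
Therefore $c(T[X'])\ge2$. The only components of $T-X'$ that can be joined by an
edge of $H$ are this one and $B$. By Lemma~\ref{count},
$$2\;\ge\;\xi_H(X')\;\ge\;\bigl(1+c(T[X'])\bigr)-1\;\ge\;2 .$$
So $\xi_H(X')=2$, the forest $T[X']$ has exactly two components, and
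$C'=H[V(B)\cup V(C)]$ is a component of $H-X'$.

The two components of $T[X']$ are connected in $T$ through $C$. Hence just one
edge $bw_0$ of $T$ joins $B$ to $X'$, where $b\in V(B)$. Let $xw$ and $yu$ be the
edges of $T$ from $C$ to $X'$, where $x,y\in V(C)$, and $w$ is in the same
component of $T[X']$ as $w_0$. Since $b\ne y$, (F3) and Lemma~\ref{two} give a
spanning $(f-\delta_b-\delta_y)$-tree of $C'$. Substitute it for
$B\cup T[V(C)]$, keep $bw_0$ and $yu$, and delete $xw$. We obtain a spanning
$f$-tree $T'$ in which $w$ is the only vertex of $X'$ that is not full. Then
$(T',X',C')$ is a configuration of type (II), again contradicting the choice of
$C$.
\end{proof}

We will use the proposition in the following form.

\begin{COR}\label{pendant}
Let $G$ be a connected graph with no spanning $f$-tree. Let $F$ be an $f$-forest
with two components, one of which, $P$, is disjoint from some strong barrier.
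Suppose $\xi_G(S)\le3$ for all $S\subseteq V(G)-V(P)$. Then there are a spanning
$f$-tree $T$ of $G-V(P)$, and a set $X$ of vertices full in $T$, such that
\begin{enumerate}
\item[\textnormal{(a)}] $X$ contains all neighbors of $P$, $T[X]$ is connected,
and $\xi_G(X)=3$;
\item[\textnormal{(b)}] each component of $T-X$ spans a pendant component of
$G-X$.
\end{enumerate}
\end{COR}

\begin{proof}
Let $H=G-V(P)$, and let $N$ be the set of neighbors of $P$. Each $v\in V(P)$
fails to be full in some spanning $f$-tree of $G[V(P)]$, because the barrier is
strong. Since $G$ has no spanning $f$-tree, every vertex of $N$ is therefore full
in every spanning $f$-tree of $H$. For $N\subseteq S\subseteq V(H)$ we have
$\xi_G(S)=\xi_H(S)+1$. Apply Proposition~\ref{absorb} and Lemma~\ref{count}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We first treat a single layer. We then show how to remove a component of the last
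layer.

\subsection{Trees in graphs with one layer}

\begin{proof}[Proof of Corollary~\ref{three}]
Sets of size one show that $f\ge0$. Let $F$ be an $f$-forest with as few
components as possible, and suppose that $c(F)\ge2$. It has a nonempty strong
barrier $X_0$, and $c(F)+c(F[X_0])=\xi(X_0)\le3$. So $c(F)=2$, and one component
$P$ of $F$ is disjoint from $X_0$.

Take $T$ and $X$ from Corollary~\ref{pendant}. Since $\xi(X)=3$ we have
$|X|\ge3$, so $T[X]$ has two leaves $\ell_1,\ell_2$. The tree $T$ joins $\ell_i$
to $f(\ell_i)-1$ distinct pendant components of $G-X$. All of these are
components of $G-\{\ell_1,\ell_2\}$, and $P$ lies in a further one. Hence
$\xi(\{\ell_1,\ell_2\})\ge3$, a contradiction.
\end{proof}

\subsection{Trees in subgraphs with two attachments}\label{attach}

In this subsection $A$ is a graph with two nonadjacent vertices $a$ and $b$, the
graph $K=A-\{a,b\}$ is nonempty and connected, and $f$ is a nonnegative integer
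function on $V(K)$. For $Y\subseteq\{a,b\}$ and $S\subseteq V(K)$, let $c_Y(S)$ be
the number of components of $K-S$ that have no neighbor in $\{a,b\}-Y$. Put
$$\varphi_Y(S)=c_Y(S)-\sum_{v\in S}(f(v)-2).$$
We write $\varphi_\emptyset$, $\varphi_a$, $\varphi_b$ and $\varphi_{ab}$ for these
four functions, and we assume throughout that
\begin{equation}\label{phi0}
\varphi_\emptyset(S)\le0\quad\text{for all }S\subseteq V(K).
\end{equation}
It follows that, however $f$ is extended to $a$ and $b$,
\begin{equation}\label{inner}
\xi_A(S)\le\varphi_\emptyset(S)+2\le2\quad\text{for all }S\subseteq V(K).
\end{equation}

Consider spanning forests of $A$ in which each $v\in V(K)$ has degree at most
$f(v)$. Such a forest is a \emph{link} if it is a tree. It is an
\emph{$(i,j)$-split} if it has two components, one containing $a$ and the other
$b$, and the degrees of $a$ and $b$ are $i$ and $j$.

Let $p$ be the least number of components of an $f$-forest of $K$. By
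Corollary~\ref{basic}(b),
\begin{equation}\label{p}
p=1,\quad\text{or}\quad\varphi_{ab}(S)\ge p+1\text{ for some nonempty }S\subseteq V(K).
\end{equation}

\begin{LEM}\label{total}
\textnormal{(a)} Splits exist, and the least value of $i+j$ for an $(i,j)$-split
is $p$.

\noindent\textnormal{(b)} If $A$ is connected and has an $(i,j)$-split, then it
has a link $L$ with $d_L(a)\le i+1$ and $d_L(b)\le j+1$.
\end{LEM}

\begin{proof}
(a) Deleting $a$ and $b$ from an $(i,j)$-split leaves an $f$-forest of $K$ with
$i+j$ components, so $i+j\ge p$. Conversely, identify $a$ and $b$ to a vertex
$r$, discard parallel edges, and set $f(r)=p$. The new graph is connected, and
each $S\subseteq V(K)$ has excess $\varphi_\emptyset(S)+1\le1$ in it. Add $r$ as an
isolated vertex to an $f$-forest of $K$ with $p$ components.
Corollary~\ref{basic}(c) with $R=\{r\}$ gives a spanning $f$-tree. Returning each
of its edges at $r$ to $a$ or $b$ gives a split with $i+j\le p$.

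(b) Set $f(a)=i+1$ and $f(b)=j+1$. By \eqref{inner}, Corollary~\ref{basic}(c)
applies with $q=1$ and $R=\{a,b\}$.
\end{proof}

\begin{LEM}\label{split}
Suppose $A$ is connected. Let $\alpha,\beta\ge0$ and $1\le\gamma\le\alpha+\beta$
be integers such that, for all $S\subseteq V(K)$,
$$\varphi_a(S)\le\alpha+1,\qquad\varphi_b(S)\le\beta+1,\qquad\varphi_{ab}(S)\le\gamma+1.$$
Then $A$ has an $(i,j)$-split with $i\le\alpha$, $j\le\beta$ and $i+j\le\gamma$.
\end{LEM}

\begin{proof}
By \eqref{p}, $p\le\gamma$. Among $(i,j)$-splits with $i+j=p$, choose $F$ to
minimize $\max(0,i-\alpha)+\max(0,j-\beta)$. Suppose this is positive. By symmetry
we may assume $j>\beta$, and then $i<\alpha$.

Set $f(a)=i+1$. Then $F-b$ is an $f$-forest of the connected graph $A-b$, it has
$j+1\ge2$ components, and $a$ is not full in it. If it had a barrier $X$, then
$X$ would be a nonempty subset of $V(K)$ with
$$\varphi_b(X)+1=\xi_{A-b}(X)\ge j+2\ge\beta+3,$$
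which is impossible. So $F-b$ has an augmentation.

One of the two components that it replaces contains $a$. Otherwise, deleting $a$
from the augmentation would leave an $f$-forest of $K$ with $p-1$ components.
Thus $j-1$ components of $F-b$ that do not contain $a$ are unchanged. Join them to
$b$ by their edges in $F$. This gives an $(i',j-1)$-split with $i'\le i+1$. By
Lemma~\ref{total}(a), $i'=i+1\le\alpha$, contrary to the choice of $F$.
\end{proof}

Lemma~\ref{total}(b) turns a split into a link at a cost of two extra edges at
$\{a,b\}$. When $\gamma=\alpha+\beta$ we will need to pay for only one, and here
we use Corollary~\ref{pendant} again.

\begin{LEM}\label{link}
Suppose $A$ is connected. Let $\alpha,\beta\ge1$ be integers such that, for all
$S\subseteq V(K)$,
$$\varphi_a(S)\le\alpha,\qquad\varphi_b(S)\le\beta,\qquad\varphi_{ab}(S)\le\alpha+\beta.$$
Then $A$ has a link $L$ with $d_L(a)\le\alpha$ and $d_L(b)\le\beta$.
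\end{LEM}

\begin{proof}
Set $f(a)=\alpha$ and $f(b)=\beta$, and suppose that $A$ has no spanning
$f$-tree. For $S\subseteq V(K)$ we have
$$\xi_A(S\cup\{a\})=\varphi_a(S)+1-(\alpha-2)\le3 .$$
Together with \eqref{inner}, this shows that every set avoiding $b$ has excess at
most $3$, and that such a set contains $a$ if its excess is $3$.

Lemma~\ref{split}, with parameters $\alpha$, $\beta-1$ and $\alpha+\beta-1$, gives
a split $F$ that is an $f$-forest in which $b$ is not full. It has no
augmentation, so it has a nonempty strong barrier $X_0$, and $b\notin X_0$. From
$\xi_A(X_0)=2+c(F[X_0])$ we see that $F[X_0]$ is connected and contains $a$. So
the component $P$ of $F$ containing $b$ is disjoint from $X_0$. Since $a$ is full,
the other component of $F$ contains a vertex of $K$. As $A-a$ is connected, $P$
has a neighbor in $K$.

Take $T$ and $X$ from Corollary~\ref{pendant}. Then $a\in X$, and $S=X-\{a\}$ is a
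nonempty subset of $V(K)$. Exactly one edge of $T$ joins each component of $T[S]$
to $a$. So the number of edges of $T$ from $S$ to $V(T)-X$ is
$$\sum_{v\in S}f(v)-2\bigl(|S|-c(T[S])\bigr)-c(T[S])=\sum_{v\in S}(f(v)-2)+c(T[S]).$$
These edges lead to distinct pendant components of $A-X$, none of which contains
$b$. Each is therefore a component of $K-S$ with no neighbor in $\{a,b\}$. Hence
$\varphi_\emptyset(S)\ge1$, contradicting \eqref{phi0}.
\end{proof}

\subsection{Trees in general graphs}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $m$ and, for fixed $m$, on $c(G[V_m])$. The case $m=0$ is
Corollary~\ref{three}, proved above. Let $m\ge1$. Sets of size one show that
$f\ge0$.

Let $K$ be a component of $G[V_m]$. It has one or two neighbors. If it has two,
call them $a$ and $b$. Let $A$ be $G[V(K)\cup\{a,b\}]$ with the edge $ab$ removed
if present, and let $G_0$ be $G-V(K)$ with the edge $ab$ added if absent. If $K$
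has only one neighbor $a$, let $A$ be $G[V(K)\cup\{a\}]$ together with a new
isolated vertex $b$, and let $G_0=G-V(K)$.

Let $S'\subseteq V(G_0)$, $S\subseteq V(K)$ and $Y=S'\cap\{a,b\}$. Vertices in
different components of $G_0-S'$ lie in different components of
$G-(S'\cup S)$. The latter graph also has $c_Y(S)$ components contained in $K$.
Thus
\begin{equation}\label{glue}
\xi_G(S'\cup S)\ge\xi_{G_0}(S')+\varphi_Y(S).
\end{equation}
Taking $S'=\emptyset$ and using \eqref{LC} gives $\varphi_\emptyset(S)\le0$ for
nonempty $S$. Also $\varphi_\emptyset(\emptyset)=0$. So \eqref{phi0} holds, and
Subsection~\ref{attach} applies.

Let $\mu_Y$ be the largest of $\varphi_Y(\emptyset)$ and the numbers
$\varphi_Y(S)-1$ for nonempty $S\subseteq V(K)$. Then $\mu_\emptyset=0$,
$\mu_a,\mu_b\ge0$, and $\mu_{ab}\ge p\ge1$ by \eqref{p}. Moreover
$\varphi_Y\le\mu_Y+1$. Adding a nonempty subset of $V(K)$ to $S'$ raises
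$\lambda$ by at most $1$ and does not change $\rho$. Hence \eqref{LC} and
\eqref{glue} give
\begin{equation}\label{budget}
\xi_{G_0,f}(S')+\mu_{S'\cap\{a,b\}}\le\lambda(S')+\rho(S')
\quad\text{for all nonempty }S'\subseteq V(G_0).
\end{equation}

In each case below we form a connected graph $G'$ by deleting $K$. When $K$ has
two neighbors, we also join them by an edge or by new vertices of degree $2$. Any
new vertices are placed in the last layer $V_l$ that contains a neighbor of $K$,
so $l<m$. We discard the last layer if it has become empty.

This gives a $2$-layering of $G'$. To see this, consider the component of
$G[V_i\cup\dots\cup V_m]$ containing $K$. If $i>l$, it is $K$ itself and
disappears. If $i\le l$, it is replaced by a connected graph with no new
neighbors in earlier layers. The other components are unaffected. So induction
applies to $G'$ and any function $f'$ for which \eqref{LC} holds.

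\step{Case 1:} $K$ has one neighbor.

Here $\mu_a=\mu_{ab}\ge p$. By \eqref{budget}, $G'=G_0$ and $f'=f-p\delta_a$
satisfy \eqref{LC}, so $G'$ has a spanning $f'$-tree. Adding the edges of a
$(p,0)$-split from Lemma~\ref{total}(a) gives a spanning $f$-tree of $G$.

\step{Case 2:} $K$ has two neighbors, and $\mu_{ab}\le\mu_a+\mu_b$.

Lemma~\ref{split} gives an $(i,j)$-split $F$ with $i\le\mu_a$, $j\le\mu_b$ and
$i+j\le\mu_{ab}$. By \eqref{budget}, $G'=G_0$ and $f'=f-i\delta_a-j\delta_b$
satisfy \eqref{LC}. Let $T'$ be a spanning $f'$-tree of $G'$. If
$ab\notin E(T')$, then $T'\cup F$ is a spanning $f$-tree of $G$. If $ab\in E(T')$,
then $(T'-ab)\cup L$ is one, where $L$ is the link given by Lemma~\ref{total}(b).

\step{Case 3:} $K$ has two neighbors, and $t=\mu_{ab}-\mu_a-\mu_b\ge1$.

Form $G'$ from $G-V(K)$ by adding a set $W$ of $t$ new vertices, each adjacent to
$a$ and $b$ only. Let $f'=f-\mu_a\delta_a-\mu_b\delta_b$ on $V(G_0)$. Make $f'$ so
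large on $W$ that every set meeting $W$ has excess at most $0$. For
$S'\subseteq V(G_0)$, the graph $G'-S'$ has $t$ more components than $G_0-S'$ if
$a,b\in S'$, and the same number otherwise. Therefore
$$\xi_{G',f'}(S')=\xi_{G_0,f}(S')+\mu_{S'\cap\{a,b\}},$$
and \eqref{LC} holds for $G'$ and $f'$ by \eqref{budget}.

Let $T'$ be a spanning $f'$-tree of $G'$, with $i$ edges from $a$ to $W$ and $j$
edges from $b$ to $W$. At most one vertex of $W$ has degree $2$ in $T'$.

If none does, then $T'-W$ is a tree and $i+j=t$. Lemma~\ref{split}, with
$\alpha=\mu_a+i$, $\beta=\mu_b+j$ and $\gamma=\mu_{ab}=\alpha+\beta$, gives a split
$F$.

If one does, then $T'-W$ has two components, one containing $a$ and the other $b$.
Now $i,j\ge1$ and $i+j=t+1$. Put $\alpha=\mu_a+i$ and $\beta=\mu_b+j$. Then
$\alpha\ge\mu_a+1$, $\beta\ge\mu_b+1$ and $\alpha+\beta=\mu_{ab}+1$, so
Lemma~\ref{link} gives a link $F$.

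In both situations $d_F(a)\le\mu_a+i$ and $d_F(b)\le\mu_b+j$. Hence
$(T'-W)\cup F$ is a spanning $f$-tree of $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{width}]
We may assume that all bags are nonempty. Since $G$ is connected, adjacent bags
then intersect. Attach a new root bag $\{z\}$ to a bag containing $z$. Whenever a
bag of size at least $3$ shares only one vertex $v$ with its parent, insert
between them a bag consisting of $v$ and one other vertex of the child. Every bag
now has at most $h-1$ vertices that are not in its parent.

List these sets of vertices with parents before children, starting from
$V_0=\{z\}$ and omitting empty sets. A component of $G[V_i\cup\dots\cup V_m]$ lies
below a single edge of the decomposition tree, and its neighbors belong to both
bags of that edge. So we have a $2$-layering.

A set $S$ meets at least $\lceil|S|/(h-1)\rceil$ layers. It follows that
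$\xi_{G,f-\delta_z}(S)\le\lambda(S)+\rho(S)$ for nonempty $S$, and
Theorem~\ref{main} applies to $f-\delta_z$. For the last assertion take $f=k$. The
required inequality follows from toughness when $c(G-S)\ge2$, and is trivial
otherwise.
\end{proof}

\section{Concluding remarks}\label{remarks}

We first show that the coefficient $\frac1{h-1}$ in Corollary~\ref{width} is best
possible for $h=2$ and $h=3$. For $h=2$, the net with $f=2$ satisfies
$c(G-S)\le|S|+1$ and has no spanning $f$-tree, as noted in \cite{ESYZ}.

For $h=3$, let $G_n$ consist of $n$ disjoint nets and a vertex $w$ adjacent to all
other vertices. Let $f=2$ on the nets. The triangles and the pendant edges of the
nets, each together with $w$, are the bags of a tree decomposition of width $3$
and adhesion $2$. A net has no hamiltonian path, so a spanning $f$-tree of $G_n$
has at least two edges from $w$ to each net. Thus there is no such tree if
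$f(w)=2n-1$.

Now let $\frac12<\eta\le1$ and $n\ge3/(2\eta-1)$. Deleting $s$ vertices from a net
leaves at most $\min(s+1,3)\le3-2\eta+\eta s$ components. So if $w\in S$, then
$$c(G_n-S)\le n(3-2\eta)+\eta|S|\le2n-3+\eta|S|=\sum_{v\in S}(f(v)-2)+\eta|S|.$$
If $w\notin S$, then $G_n-S$ is connected. Hence $\lceil|S|/2\rceil$ cannot be
replaced by $\lceil\eta|S|\rceil$. In particular, no coefficient larger than
$\frac12$ works for graphs of treewidth $3$.

The same graphs show how much the layers can gain. Take $V_0=\{w\}$, and let each
net be a layer. Then \eqref{LC} holds with $f(w)=2n$, which is the exact
threshold. Theorems~\ref{ENV} and~\ref{Ha} both require $f(w)\ge3n$, and
Theorem~\ref{ESYZ} does not apply.

The term $c(G[S])$ of Theorem~\ref{Ha} can also be combined with the layers. Form
$G^+$ from $G[V_0]$ by joining any two vertices that are neighbors of the same
component of $G-V_0$. Then Theorem~\ref{main} remains true if, for sets $S$ meeting
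$V_0$, we redefine $\rho(S)$ as $1+c(G^+[S\cap V_0])$. The reduction steps are
unchanged, and every edge that they add inside $V_0$ belongs to $G^+$. In the
final graph, a disconnected $f$-forest with fewest components would have a
nonempty barrier $X$. This barrier would contain none of the added vertices, and
would have excess at least $2+c(G^+[X])$, a contradiction.

Our argument uses the bound on the number of attachments in \eqref{inner}. With
three attachments, a subset of $V(K)$ may have excess $3$ in $A$, and then a link
need not exist. We have not been able to overcome this, and so the following
remains open.

\begin{QUES}
Does Corollary~\ref{width} hold for every connected graph of treewidth at most
$h$, with no restriction on the adhesion?
\end{QUES}

We also do not know the best coefficient for $h\ge4$, even with adhesion at most
$2$. A positive lower bound independent of $h$ would imply that all sufficiently
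tough graphs have hamiltonian paths.

\begin{thebibliography}{9}

\bibitem{BBV}
D.~Bauer, H.~J. Broersma and H.~J. Veldman.
Not every 2-tough graph is Hamiltonian.
\emph{Discrete Appl. Math.}, 99:317--321, 2000.

\bibitem{Ch}
V.~Chv\'atal.
Tough graphs and Hamiltonian circuits.
\emph{Discrete Math.}, 5:215--228, 1973.

\bibitem{ENV}
M.~N. Ellingham, Y.~Nam and H.-J. Voss.
Connected $(g,f)$-factors.
\emph{J. Graph Theory}, 39(1):62--75, 2002.

\bibitem{ESYZ}
M.~N. Ellingham, S.~Shan, D.~Ye and X.~Zha.
Toughness and spanning trees in $K_4$-minor-free graphs.
\texttt{arXiv:1704.00246}.

\bibitem{FR}
M.~F\"urer and B.~Raghavachari.
Approximating the minimum-degree Steiner tree to within one of optimal.
\emph{J. Algorithms}, 17(3):409--423, 1994.

\bibitem{Ha}
M.~Hasanvand.
Spanning trees and spanning closed walks with small degrees.
\texttt{arXiv:1702.06203}.

\bibitem{Po}
L.~P\'osa.
Hamiltonian circuits in random graphs.
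\emph{Discrete Math.}, 14:359--364, 1976.

\bibitem{Tu}
W.~T. Tutte.
\emph{Connectivity in Graphs}.
University of Toronto Press, 1966.

\bibitem{Win}
S.~Win.
On a connection between the existence of $k$-trees and the toughness of a graph.
\emph{Graphs Combin.}, 5(2):201--205, 1989.

\end{thebibliography}

\end{document}
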